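\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hs}{\mathsf{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}

\title{Estimation of the laws of many incompatible quantum measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shadow tomography, Hellinger distance, Bures distance, Minimax risk, Robust tests.}
\subjclass[2020]{81P50, 62G05, 62C20}

\begin{document}

\begin{abstract}
We are given $n$ copies of an unknown quantum state and $M$ possibly incompatible measurements with $K$ outcomes each, and we want to estimate the $M$ outcome laws. We prove two non-asymptotic risk bounds, both free of the dimension of the state. First, all the laws can be estimated simultaneously with a squared Hellinger error of order $(K+\log M)\log M/n$. This is within one factor $\log M$ of the lower bound of Gong and Aaronson. Second, there is a single procedure which, for every state and every one of the $M$ laws, has a squared total variation risk of order $(K+\log^4M)/n$. When $K\geq \log^4 M$, this is the optimal rate for one measurement alone. Both results hold for arbitrary channels with finite dimensional outputs. We specify them for the marginals of a many-body state and for smooth densities.
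\end{abstract}

\maketitle

\section{Introduction}

We consider $n$ copies of an unknown state $\rho$ on a Hilbert space $\Hs$ of finite dimension $d$, together with known channels $\Phi_1,\dots,\Phi_M$, that is, completely positive trace-preserving maps. The channel $\Phi_j$ takes its values in an algebra $\A_j$ of block diagonal matrices. We write $\kappa_j$ for the dimension of $\A_j$, which is the sum of the squared sizes of its blocks. The objects to be estimated are the outputs
$$\tau_j=\Phi_j(\rho),\qquad j=1,\dots,M.$$
When $\A_j$ consists of the diagonal matrices of size $K$, the channel is a measurement with $K$ outcomes, $\tau_j$ is the law of the outcome, and $\kappa_j=K$. When $\Phi_j$ is a partial trace onto $k$ qubits, $\tau_j$ is a marginal of $\rho$ and $\kappa_j=4^k$. In general, a copy to which $\Phi_1$ has been applied is lost for $\Phi_2$, so that the obvious procedure spends $n/M$ copies on each channel.

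Errors are measured by the trace norm $\|\cdot\|_1$ and by the Bures distance $h$, defined by
$$h^2(\tau,\tau')=1-\big\|\sqrt{\tau}\sqrt{\tau'}\big\|_1 .$$
On probability vectors, $h$ is the Hellinger distance. One always has $\|\tau-\tau'\|_1\leq2\sqrt2\,h(\tau,\tau')$. We construct an estimator such that, with high probability,
\begin{equation}\label{intro1}
h^2(\tau_j,\hat\tau_j)\leq C\,\frac{(\kappa_j+\log M)(1+\log M)}{n}\qquad\text{for all $j$,}
\end{equation}
and another one such that, for all $\rho$ and all $j$,
\begin{equation}\label{intro2}
\E\big[\|\tau_j-\hat\tau_j\|_1^2\big]\leq C\,\frac{\max_i\kappa_i+\log^4M}{n}.
\end{equation}
The constant $C$ is universal, and no assumption is made on $\rho$, on $d$ or on the channels.

Most of the literature deals with two-outcome measurements. This is the shadow tomography problem of \cite{Aar}. The bounds of \cite{Aar}, \cite{BO} and \cite{COPW} that are polylogarithmic in $M$ all depend on $d$. This dependence was recently removed by \cite{JHL} and \cite{GPSTW}, who showed that $O(\varepsilon^{-2}\log M\log(M/\delta))$ copies give accuracy $\varepsilon$ with probability $1-\delta$. A polynomial-time procedure, with a larger power of $\log M$, is due to \cite{Li}.

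The problem with $K$ outcomes was posed by \cite{GA}. For the total variation distance, they proved the upper bound $\tilde O(\varepsilon^{-4}K\log^2M\log d)$ and the lower bound $\Omega(\varepsilon^{-2}\min\{d^2,K+\log M\})$. The best dimension-free bounds we know of come from applying the two-outcome theorem either to all the $M2^K$ events, or to all the $MK$ Fourier coefficients at accuracy $\varepsilon/\sqrt K$. At constant confidence, this costs
\begin{equation}\label{known}
\varepsilon^{-2}\min\big\{(K+\log M)^2,\;K\log^2(MK)\big\}
\end{equation}
copies, up to a constant. Inequality~\eqref{intro1} replaces \eqref{known} by $\varepsilon^{-2}(K+\log M)\log(eM)$, and does so for the stronger Hellinger loss. Inequality~\eqref{intro2} determines the exact order of the worst individual risk when $K\geq\log^4M$. In this range, up to a constant, the presence of the other $M-1$ measurements costs nothing.

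We start from the scheme of \cite{JHL}. A measurement built from a prior is turned by the minimax theorem into a nearly unbiased estimator, which is then averaged and refined geometrically. The use of the minimax theorem for such purposes goes back to \cite{HW}. Applied as it stands, this scheme pays twice for the logarithm of the number of events, once in the bias and once in the fluctuations. To obtain~\eqref{intro1}, we control the bias only along a local net of bounded tests, as in the theory of \cite{LeCam} and \cite{Birge}. We control the fluctuations in an auxiliary Euclidean norm, in which the state is first located at a coarser and therefore cheaper scale. To obtain~\eqref{intro2}, we show that a single draw is already accurate. We do so by applying to it two tests, a quadratic one and a randomized linear one, each requiring far fewer observations than estimation.

Two limitations should be stated. We do not remove the second factor of~\eqref{intro1}. In particular, for $K=2$ and the total variation loss we only recover the known bound, and whether $O(\varepsilon^{-2}\log M)$ copies suffice in that case remains open. Moreover, our estimators come from a minimax argument, and we make no claim about their computational cost.

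Section~2 states the two general bounds. They are applied to measurements with finitely many outcomes in Section~3, to marginals in Section~4 and to smooth densities in Section~5. All the proofs are gathered in Section~6.

We use the following notation. Logarithms are natural and
$$L=1+\log M.$$
An estimator is a measurement (POVM) on $\Hs^{\otimes n}$ with finitely many outcomes, followed by a function of the outcome. It may in particular act successively and adaptively on disjoint groups of copies. We write $\P$ and $\E$ for probabilities and expectations when the state is $\rho$. The operator and Hilbert--Schmidt norms are $\|\cdot\|_\infty$ and $\|\cdot\|_2$, the Euclidean norm of a vector is $|\cdot|$, and $\KL$ is the Kullback--Leibler divergence. Unless otherwise stated, $C,C',\dots$ are universal positive constants whose values may vary.

\section{Two general risk bounds}

Our first result controls all the outputs on the same event.

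\begin{thm}\label{thm1}
For all $n\geq1$ and $\xi\geq1$, there exists an estimator $(\hat\tau_1,\dots,\hat\tau_M)$, whose components are states, such that for every state $\rho$,
$$\P\left[\exists j,\quad h^2(\tau_j,\hat\tau_j)>C\,\frac{(\kappa_j+L)(L+\xi)}{n}\right]\leq e^{-\xi}.$$
\end{thm}

Each output is estimated at a rate governed by its own dimension, and no lower bound on the eigenvalues of $\tau_j$ is needed. For $M=1$ and the identity channel, one finds the rate $d^2/n$ for tomography in Bures distance, which is known from \cite{PSW}.

If the outputs are assessed one at a time, the number of channels enters the bound only additively.

\begin{thm}\label{thm2}
Let $\kappa=\max_j\kappa_j$. For all $n\geq1$, there exists an estimator $(\hat\tau_1,\dots,\hat\tau_M)$, whose components are states, such that
$$\sup_\rho\;\max_{1\leq j\leq M}\;\E\big[\|\tau_j-\hat\tau_j\|_1^2\big]\leq C\,\frac{\kappa+L^4}{n}.$$
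\end{thm}

The order of the quantifiers matters here. A bound on the risk \emph{averaged} over $j$ follows from the quadratic inequality of \cite{MLW} for the pretty good measurement, see \cite{GPSTW}. Such a bound allows every state to have some indices on which the estimator always fails. Theorem~\ref{thm2} excludes this.

\section{Measurements with finitely many outcomes}

Suppose that each $\Phi_j$ is a measurement with at most $K\geq2$ outcomes, and denote the outcome law by $p_j$. The two theorems read as follows.

\begin{cor}\label{corK}
Let $\varepsilon\in(0,1)$ and $\delta\in(0,1/e]$.
\begin{enumerate}
\item If $n\geq C\varepsilon^{-2}(K+\log M)\log(M/\delta)$, there is an estimator such that, for every $\rho$, $\max_jh(p_j,\hat p_j)\leq\varepsilon$ with probability at least $1-\delta$.
\item If $n\geq C\varepsilon^{-2}(K+\log^4M)$, there is an estimator such that $\E\|p_j-\hat p_j\|_1\leq\varepsilon$ for every $\rho$ and every $j$.
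\end{enumerate}
\end{cor}

For $d$ large and $\delta$ fixed, the first bound exceeds the lower bound of \cite{GA} by a factor of order $L$, whatever $K$ and $\varepsilon$ are. The second one cannot be improved when $K\geq\log^4M$. Indeed, measuring in an orthonormal basis of $\mathbb C^K$ contains the classical problem of learning a law on $K$ points, which for small $\varepsilon$ requires of the order of $K/\varepsilon^2$ observations.

The Hellinger loss also brings something when $K=2$. For effects $0\leq E_j\leq I$ and $q_j=\tr(E_j\rho)$, Theorem~\ref{thm1} gives
$$|\hat q_j-q_j|\leq C\left(\sqrt{q_j(1-q_j)\,\frac{L(L+\xi)}{n}}+\frac{L(L+\xi)}{n}\right)\quad\text{for all $j$}$$
with probability at least $1-e^{-\xi}$. The estimator thus adapts to the unknown variances.

\section{Marginals of a many-body state}

Let $\rho$ be a state of $N\geq2$ qubits and let the $\Phi_j$ be the partial traces onto all the subsets of $k$ qubits. This is the overlapping tomography problem of \cite{CW}. Here $\kappa_j=4^k$ and $\log M\leq k\log N$. Since the infidelity is at most $2h^2$, we get the following.

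\begin{cor}
Let $\varepsilon\in(0,1)$ and $\delta\in(0,1/e]$.
\begin{enumerate}
\item If $n\geq C\varepsilon^{-1}(4^k+k\log N)(k\log N+\log(1/\delta))$, all the $k$-qubit marginals can be estimated within infidelity $\varepsilon$, with probability at least $1-\delta$.
\item If $4^k\geq(k\log N)^4$ and $n\geq C4^k/\varepsilon^2$, one estimator has expected trace norm error at most $\varepsilon$ on each $k$-qubit marginal.
\end{enumerate}
\end{cor}

The second bound has the same order as the lower bound of \cite{HHJWY} for the tomography of a single $k$-qubit state. Its condition holds for large $N$ as soon as $k\geq3\log_2\log N$. For fixed $k$ and $\varepsilon$, the single-qubit measurements of \cite{HKP} remain preferable, since they need only $O(\log N)$ copies.

\section{Smoothness assumptions}

We now consider $M$ measurements with outcomes in $[0,1]^q$, and assume that the $j$-th outcome has a density $s_j$ with respect to the Lebesgue measure. Let $V_l$ be the space of functions that are constant on the dyadic cubes of side $2^{-l}$, and let $d_2$ be the $\mathbb L^2$-distance. We set $l_n=\lfloor q^{-1}\log_2n\rfloor$ and $L'=L+\log(1+l_n)$. The resolution can be selected from the data, separately for each measurement.

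\begin{prop}\label{propsel}
For all $\xi\geq1$, there exist estimators $\hat s_1,\dots,\hat s_M$ such that, with probability at least $1-e^{-\xi}$, for all $j$,
$$h^2(s_j,\hat s_j)\leq C\inf_{l\geq0}\left\{d_2^2\big(\sqrt{s_j},V_l\big)+\frac{(2^{ql}+L')(L'+\xi)}{n}\right\}.$$
\end{prop}

Suppose that $|\sqrt{s_j(x)}-\sqrt{s_j(y)}|\leq R_j\|x-y\|_\infty^{\alpha_j}$ for some unknown $R_j>0$ and $\alpha_j\in(0,1]$. Then $d_2(\sqrt{s_j},V_l)\leq R_j2^{-l\alpha_j}$, and optimizing over $l$ gives, on the same event,
$$h^2(s_j,\hat s_j)\leq C(q)\left[R_j^{\frac{2q}{2\alpha_j+q}}\left(\frac{L'+\xi}{n}\right)^{\frac{2\alpha_j}{2\alpha_j+q}}+\frac{L'(L'+\xi)}{n}\right].$$
The leading term is the usual rate for one density, with $n$ divided by $L'+\xi$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm1}}

\subsubsection{Distances and norms}
Let $\A$ be one of the algebras, with blocks of sizes $d_u$ and dimension $\kappa=\sum_ud_u^2$. We use the following result of \cite{FC}. For states $\tau,\tau'\in\A$, the laws $p,p'$ of any measurement satisfy
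\begin{equation}\label{FC}
\sum_z\Big(\sqrt{p_z}-\sqrt{p'_z}\Big)^2\leq2h^2(\tau,\tau'),
\end{equation}
and equality holds for some projective measurement whose projections lie in $\A$. In particular, $h$ is a distance and $h^2$ is jointly convex.

For real numbers $e_z$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big|\sum_ze_z(p_z-p_z')\Big|^2\leq2\sum_ze_z^2(p_z+p_z')\;\sum_z\Big(\sqrt{p_z}-\sqrt{p'_z}\Big)^2.
\end{equation}
Measuring a Hermitian $E\in\A$ and using \eqref{FC}, \eqref{CS} and Minkowski's inequality, we get
\begin{align}
|\tr E(\tau-\tau')|&\leq2h(\tau,\tau')\sqrt{\tr E^2(\tau+\tau')},\label{mean}\\
\sqrt{\tr E^2\tau}&\leq\sqrt{\tr E^2\tau'}+\sqrt2\,\|E\|_\infty\,h(\tau,\tau').\label{var}
\end{align}

Let $\omega\in\A$ be the state equal to $(d_u/\kappa)I$ on the block $u$. For a positive definite $w\in\A$, let $E_1,\dots,E_\kappa$ be a basis of the Hermitian part of $\A$ which is orthonormal for $(E,F)\mapsto\operatorname{Re}\tr(EFw)$. For a Hermitian $X\in\A$, we set
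$$\theta^w(X)=(\tr E_aX)_a,\qquad|X|_w=|\theta^w(X)|,\qquad\Gamma^w(X)=(\tr XE_aE_b)_{a,b}.$$
Then $|X|_w=\sup\{\tr EX:\ \tr E^2w\leq1\}$. The matrix $\Gamma^w(X)$ is positive semidefinite whenever $X$ is. Its trace and its Hilbert--Schmidt norm do not depend on the chosen basis. For a state $\tau$, we have $|\tau|_w^2\leq\tr\Gamma^w(\tau)$.

\subsubsection{A measurement attached to a prior}
Let $\mu$ be a probability with full support on a finite family of states $(\rho_x)_{x\in\mathcal X}$, and let $b\geq1$. For $k\geq0$, set $S_k=\sum_x\mu_x\rho_x^{\otimes k}$ and, on the support of $S_k$,
$$W_y^{(k)}=\int_0^\infty(S_k+u)^{-1}\,\mu_y\rho_y^{\otimes k}\,(S_k+u)^{-1}\,du,\qquad y\in\mathcal X.$$
These operators are positive and sum to the identity on that support. We complete them arbitrarily to a measurement. The \emph{$\mu$-measurement} on $b$ copies draws $k$ uniformly in $\{0,\dots,b-1\}$ and applies $W^{(k)}$ to the first $k$ copies. Let $Q(x,y)$ be the probability that it returns $y$ when the state is $\rho_x$.

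This is a form of the recovery measurement of \cite{JHL}, who use it to bound the bias. The next lemma is a recoverability inequality of the type established by \cite{JRSWW} and \cite{SBT}. We give a direct proof of the version we need.

\begin{lemma}\label{lemKL}
Let $\nu$ be a probability on $\mathcal X$, let $\ell\geq1$, and let $(Z_z)$ be a measurement on $\Hs^{\otimes\ell}$ with finitely many outcomes. Set
$$p_z=\sum_x\nu_x\tr\big(Z_z\rho_x^{\otimes\ell}\big),\qquad p'_z=\sum_{x,y}\nu_xQ(x,y)\tr\big(Z_z\rho_y^{\otimes\ell}\big).$$
Then $\KL(p,p')\leq(\ell/b)\KL(\nu,\mu)$.
\end{lemma}

\begin{proof}
Write $D(A\|S)=\tr A(\log A-\log S)$ for positive semidefinite $A,S$. This quantity does not increase under channels \citep{Lin}. Let $A_k=\sum_x\nu_x\rho_x^{\otimes k}$ and $D_k=D(A_k\|S_k)$, so that $0\leq D_k\leq\KL(\nu,\mu)$. Put
$$A_{k,z}=\sum_x\nu_x\tr\big(Z_z\rho_x^{\otimes\ell}\big)\rho_x^{\otimes k},\qquad S_{k,z}=\sum_x\mu_x\tr\big(Z_z\rho_x^{\otimes\ell}\big)\rho_x^{\otimes k}.$$
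Fix positive numbers $t_z$ and set $T=\sum_zt_zS_{k,z}$, which has the same support as $S_k$. We first measure the last $\ell$ of $k+\ell$ copies, and then forget the outcome. This gives
\begin{align*}
D_{k+\ell}&\geq\sum_zD(A_{k,z}\|S_{k,z})=\sum_zD(A_{k,z}\|t_zS_{k,z})+\sum_zp_z\log t_z\\
&\geq D(A_k\|T)+\sum_zp_z\log t_z.
\end{align*}
The logarithm is operator concave, so it lies below its tangent at $S_k$. On the support of $S_k$,
\begin{align*}
\log T-\log S_k&\leq\int_0^\infty(S_k+u)^{-1}(T-S_k)(S_k+u)^{-1}du\\
&=\sum_{y,z}t_z\tr\big(Z_z\rho_y^{\otimes\ell}\big)W_y^{(k)}-I.
\end{align*}
Therefore
$$D_{k+\ell}-D_k\geq\sum_zp_z\log t_z-\sum_{y,z}t_z\tr\big(Z_z\rho_y^{\otimes\ell}\big)\tr\big(A_kW_y^{(k)}\big)+1.$$
Averaging over $k\in\{0,\dots,b-1\}$ and telescoping yields
$$\frac\ell b\KL(\nu,\mu)\geq\sum_zp_z\log t_z-\sum_zp'_zt_z+1.$$
The supremum of the right-hand side over $t$ is $\KL(p,p')$.
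\end{proof}

\subsubsection{Estimators with small bias}
For a nonempty set of states $\Ss$, we call \emph{$\Ss$-estimator} an estimator $\hat\sigma$ with values in $\Ss$. We denote by $\bar\rho=\E[\hat\sigma]$ its mean when the state is $\rho$.

\begin{prop}\label{propbias}
Let $\Ss$ be a nonempty set of states and let $b\geq1$.
\begin{enumerate}
\item[(a)] For each $j$, let $\T_j'$ be a finite symmetric set of Hermitian elements of $\A_j$. Let $v_j>0$ and $H_j\geq1$ be such that $\sum_j\operatorname{card}(\T'_j)e^{-H_j}\leq1$ and $\tr E^2\Phi_j(\sigma)\leq v_j$ for all $E\in\T_j'$ and $\sigma\in\Ss$. There is an $\Ss$-estimator on $b$ copies such that, for all $\rho\in\Ss$ and all $j$,
$$\max_{E\in\T_j'}\tr E\Phi_j(\bar\rho-\rho)\leq\sqrt{32v_jH_j/b}.$$
\item[(b)] For each $j$, let $w_j\in\A_j$ be positive definite, with $\tr\Gamma^{w_j}(\Phi_j(\sigma))\leq V_j$ for all $\sigma\in\Ss$. There is an $\Ss$-estimator on $b$ copies such that, for all $\rho\in\Ss$ and all $j$,
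$$|\Phi_j(\bar\rho-\rho)|_{w_j}\leq\sqrt{8\pi V_jL/b}.$$
\end{enumerate}
\end{prop}

\begin{proof}
Both conclusions have the form $\sup_{\rho\in\Ss}G(\bar\rho-\rho)\leq2$ for a seminorm $G$, namely
$$G(X)=\max_j\max_{E\in\T'_j}\frac{\tr E\Phi_j(X)}{\sqrt{8v_jH_j/b}}\qquad\text{and}\qquad G(X)=\max_j\frac{|\Phi_j(X)|_{w_j}}{\sqrt{2\pi V_jL/b}}.$$
It is enough to prove that, for every finitely supported prior $\mu$ on $\Ss$, the $\mu$-measurement satisfies
\begin{equation}\label{bayes}
\sum_x\mu_xG(\bar\rho_x-\rho_x)\leq1.
\end{equation}
Indeed, let $\mathcal X$ be a finite $\eta$-net of $\Ss$ for the trace norm. The left-hand side of~\eqref{bayes} is linear in $\mu$, and it is convex and continuous in the measurement. By the minimax theorem \citep{Sion}, some $\mathcal X$-estimator has $G(\bar\rho_x-\rho_x)\leq1$ for all $x\in\mathcal X$. For any estimator on $b$ copies, the map $\rho\mapsto\bar\rho-\rho$ is $(b+1)$-Lipschitz for the trace norm. The conclusion follows when $\eta$ is small enough.

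Fix $\mu$ and write $B_x=\bar\rho_x-\rho_x$. Let $A$ be a set of indices and let $E\in\A_j$ be Hermitian. We apply Lemma~\ref{lemKL} with $\nu=\mu(\cdot|A)$, with $\ell=1$, and with the measurement of $E$ performed after $\Phi_j$. Since $\sum_z(\sqrt{p_z}-\sqrt{p_z'})^2\leq\KL(p,p')$, inequality~\eqref{CS} gives
\begin{equation}\label{event}
\Big|\sum_{x\in A}\mu_x\tr E\Phi_j(B_x)\Big|^2\leq\frac{2\mu(A)}{b}\log\frac1{\mu(A)}\;\sum_{x\in A}\mu_x\tr E^2\Phi_j(\rho_x+\bar\rho_x).
\end{equation}
Note that $\bar\rho_x$ lies in the convex hull of $\Ss$.

In case (a), partition the indices $x$ according to a pair $i=(j,E)$ attaining the maximum in $G(B_x)$. Let $m_i$ be the masses of the classes and write $H_i$ for $H_j$. By \eqref{event} and Jensen's inequality, the left-hand side of~\eqref{bayes} is at most
$$\sum_im_i\sqrt{\frac{\log(1/m_i)}{2H_i}}\leq\left(\sum_i\frac{m_i\log(1/m_i)}{2H_i}\right)^{1/2}\leq1.$$
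The last step uses $m\log(1/m)\leq mH+e^{-H}$ and $H_i\geq1$.

In case (b), partition the indices into classes $A_j$, of masses $m_j$, according to a maximizing $j$. Let $g$ be a standard Gaussian vector and let $E_g=\sum_ag_aE_a$, where $(E_a)$ is the basis attached to $w_j$. Then $|X|_{w_j}=\sqrt{\pi/2}\,\E_g|\tr E_gX|$. For fixed $g$, split $A_j$ in two according to the sign of $\tr E_g\Phi_j(B_x)$. Applying \eqref{event} to both parts and then the Cauchy--Schwarz inequality, we obtain
$$\Big(\sum_{x\in A_j}\mu_x|\tr E_g\Phi_j(B_x)|\Big)^2\leq\frac{2m_j}{b}\log\frac2{m_j}\;\sum_{x\in A_j}\mu_x\tr E_g^2\Phi_j(\rho_x+\bar\rho_x).$$
The expectation in $g$ of the last sum is at most $2m_jV_j$. Hence
$$\sum_{x\in A_j}\mu_x|\Phi_j(B_x)|_{w_j}\leq m_j\sqrt{2\pi V_j\log(2/m_j)/b}.$$
Since $\sum_jm_j\log(2/m_j)\leq\log(2M)\leq L$, Jensen's inequality gives~\eqref{bayes}.
\end{proof}

\subsubsection{Localization in Euclidean norms}
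We shall use the inequality of \cite{McD}. If a function $f$ of $k$ independent variables changes by at most $c/k$ when one of the variables is changed, then $\P[f>\E f+t]\leq\exp(-2kt^2/c^2)$.

\begin{prop}\label{proploc}
Let $\Ss$, $w_j$ and $V_j$ be as in Proposition~\ref{propbias}(b). Let $I\geq0$ be an integer and let $\xi\geq1$. Using at most $CL(L+\xi)4^I$ copies, and none if $I=0$, one can output a nonempty set $\Ss'\subset\Ss$ such that
$$|\Phi_j(\sigma-\sigma')|_{w_j}^2\leq4^{1-I}V_j\qquad\text{for all $\sigma,\sigma'\in\Ss'$ and all $j$,}$$
and such that $\P[\rho\notin\Ss']\leq e^{-\xi}$ for all $\rho\in\Ss$.
\end{prop}

\begin{proof}
Set $R_{j,i}=2^{1-i}\sqrt{V_j}$. We build nonempty sets $\Ss_i$ whose diameter for the seminorm $|\Phi_j(\cdot)|_{w_j}$ is at most $R_{j,i}$, for all $j$. The set $\Ss_0=\Ss$ has this property.

Given $\Ss_i$ with $i<I$, take the $\Ss_i$-estimator of Proposition~\ref{propbias}(b) on $b_i=\lceil403L4^i\rceil$ copies. Its bias on $\Ss_i$ is at most $R_{j,i}/8$ in the $j$-th seminorm. Run it on $k_i=\lceil128(L+\xi+I-i)\rceil\geq256$ fresh groups of copies, and let $\tilde\sigma$ be the average of the outputs. The variable $|\Phi_j(\tilde\sigma-\bar\rho)|_{w_j}$ has mean at most $R_{j,i}/\sqrt{k_i}\leq R_{j,i}/16$. By McDiarmid's inequality, it exceeds $R_{j,i}/8$ with probability at most $e^{-k_i/128}$. We define
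$$\Ss_{i+1}=\big\{\sigma\in\Ss_i:\ |\Phi_j(\sigma-\tilde\sigma)|_{w_j}\leq R_{j,i}/4\ \text{ for all }j\big\},$$
and we replace this set by a singleton of $\Ss_i$ if it is empty. Its diameters are at most $R_{j,i+1}$. If $\rho\in\Ss_i$, then $\rho\in\Ss_{i+1}$ except with probability $Me^{-k_i/128}\leq e^{-\xi-(I-i)}$. These probabilities sum to at most $e^{-\xi}$, and $\sum_{i<I}b_ik_i\leq CL(L+\xi)4^I$. We take $\Ss'=\Ss_I$.
\end{proof}

\subsubsection{A local family of tests}
Let $c\in\A$ be a state and let $r>0$. We denote by $\mathcal B$ the set of states $\tau\in\A$ such that $h(\tau,c)\leq r$, which is convex. We set $w=c+r^2\omega$ and
$$\T=\big\{E\in\A\text{ Hermitian}:\ \|E\|_\infty\leq1,\ \tr E^2w\leq36r^2\big\},\qquad N(X)=\sup_{E\in\T}\tr EX.$$

\begin{lemma}\label{lemtests}
For all $\tau,\tau'\in\mathcal B$, all $E\in\T$ and all Hermitian $X\in\A$:
\begin{enumerate}
\item[(i)] $\tr E^2\tau\leq64r^2$;
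\item[(ii)] $2h^2(\tau,\tau')\leq N(\tau-\tau')\leq64r^2$;
\item[(iii)] $N(X)\leq6r|X|_w$ and $\tr\Gamma^w(\tau)\leq12\kappa$.
\end{enumerate}
Moreover, there is a symmetric set $\T'\subset\T$ with at most $2\cdot5^\kappa$ elements such that $N(X)\leq2\max_{E\in\T'}\tr EX$ for all $X$.
\end{lemma}

\begin{proof}
By \eqref{var}, $\sqrt{\tr E^2\tau}\leq6r+\sqrt2r$, which gives (i). The upper bound in (ii) follows from (i), \eqref{mean} and $h(\tau,\tau')\leq2r$.

For the lower bound, let $(\Pi_z)$ be a projective measurement attaining equality in~\eqref{FC}. We use the bounded test based on the triangular discrimination (see \citealp{Sur}), namely
$$F=\sum_z\frac{p_z-p_z'}{p_z+p_z'}\,\Pi_z,$$
with $0/0=0$. Then $\|F\|_\infty\leq1$ and
$$\tr F(\tau-\tau')=\tr F^2(\tau+\tau')=\sum_z\frac{(p_z-p_z')^2}{p_z+p_z'}\in\big[2h^2(\tau,\tau'),\,4h^2(\tau,\tau')\big].$$
In particular $\tr F^2\tau\leq16r^2$. By \eqref{var}, $\tr F^2w\leq(4+\sqrt2)^2r^2+r^2\leq36r^2$. Thus $F\in\T$, which proves (ii).

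The first part of (iii) follows from the definitions. For the second part, diagonalize $c$ in each block. Then $w$ is diagonal too, with entries $w_{ii}\geq\max(c_{ii},r^2d_u/\kappa)$ on the block $u$. An orthonormal basis is formed by the matrices $e_{ii}/\sqrt{w_{ii}}$, together with
$$\frac{e_{ii'}+e_{i'i}}{\sqrt{w_{ii}+w_{i'i'}}}\qquad\text{and}\qquad\frac{\sqrt{-1}\,(e_{ii'}-e_{i'i})}{\sqrt{w_{ii}+w_{i'i'}}}$$
for $i<i'$ in the same block. The sum of their squares is diagonal, with $i$-th entry at most $2d_u/w_{ii}$. We use $\tau_{ii}\leq2c_{ii}+2(\sqrt{\tau_{ii}}-\sqrt{c_{ii}})^2$ and~\eqref{FC} to get
$$\tr\Gamma^w(\tau)\leq2\sum_u\sum_{i\in u}\frac{d_u\tau_{ii}}{w_{ii}}\leq4\kappa+\frac{4\kappa}{r^2}\sum_i\big(\sqrt{\tau_{ii}}-\sqrt{c_{ii}}\big)^2\leq12\kappa.$$

Finally, $\T$ is the unit ball of a norm on a real space of dimension $\kappa$. By the volume argument, it has a $1/2$-net for this norm with at most $5^\kappa$ points. We take for $\T'$ the union of this net and of its opposite.
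\end{proof}

\subsubsection{Halving the radii}
From now on, $H_j=L+2\kappa_j$.

\begin{prop}\label{prophalf}
Let $c_j\in\A_j$ be states, let $b\geq1$ be an integer and let $\xi\geq1$. Set $r_j^2=2^{19}H_j/b$ and
$$\Ss=\{\sigma:\ h(\Phi_j(\sigma),c_j)\leq r_j\ \text{ for all }j\}.$$
Using at most $Cb(L+\xi)$ copies, one can output states $c_j'$ such that, for all $\rho\in\Ss$,
$$\P\big[\exists j,\ h(\tau_j,c_j')>r_j/2\big]\leq2e^{-\xi}.$$
\end{prop}

\begin{proof}
We may assume that $\Ss$ is nonempty. Let $w_j$, $N_j$ and $\T_j'$ be the objects attached to $(c_j,r_j)$ above, and let $k=\lceil2^{17}(L+\xi)\rceil$.

We first apply Proposition~\ref{proploc} with $V_j=12\kappa_j$ and with the smallest integer $I\geq0$ such that $4^I\geq b/k$. Either $I=0$ or $4^I<4b/k$, so this uses at most $CbL$ copies. We obtain a set $\Ss'\subset\Ss$ whose diameter $R_j$ for $|\Phi_j(\cdot)|_{w_j}$ satisfies
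\begin{equation}\label{coarse}
R_j^2\leq\frac{48\kappa_jk}{b}\leq\frac{48\,k\,r_j^2}{2^{20}}\leq\frac{k\,r_j^2}{48^2}.
\end{equation}
Except with probability $e^{-\xi}$, we have $\rho\in\Ss'$. We argue conditionally on this first step and assume that it has succeeded.

Since $\sum_j2\cdot5^{\kappa_j}e^{-H_j}\leq1$, Proposition~\ref{propbias}(a) applies to $\Ss'$ with $v_j=64r_j^2$. It provides an $\Ss'$-estimator on $b$ copies such that
$$N_j(\Phi_j(\bar\rho-\rho))\leq2\sqrt{2^{11}r_j^2H_j/b}=r_j^2/8.$$
Run it on $k$ fresh groups of copies, let $\tilde\sigma$ be the average of the outputs, and set $c_j'=\Phi_j(\tilde\sigma)$. Consider the variable $f_j=N_j(\Phi_j(\tilde\sigma-\bar\rho))$. By Lemma~\ref{lemtests}(iii) and~\eqref{coarse},
$$\E f_j\leq6r_j\,\E|\Phi_j(\tilde\sigma-\bar\rho)|_{w_j}\leq\frac{6r_jR_j}{\sqrt k}\leq\frac{r_j^2}8.$$
By Lemma~\ref{lemtests}(ii), changing one output changes $f_j$ by at most $64r_j^2/k$. McDiarmid's inequality thus gives $\P[f_j>r_j^2/4]\leq\exp(-k/2^{17})\leq e^{-\xi}/M$.

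Outside these $M$ events, $N_j(c_j'-\tau_j)\leq3r_j^2/8$ for all $j$. Both $c_j'$ and $\tau_j$ lie within distance $r_j$ of $c_j$, so Lemma~\ref{lemtests}(ii) gives $h(\tau_j,c_j')\leq r_j/2$.
\end{proof}

\subsubsection{End of the proof}
Let $m\geq0$ be an integer. Start from arbitrary states $c_j$. For $s=1,\dots,m$, apply Proposition~\ref{prophalf} to the current states, with $b=4^{s-1}$ and with $\xi+2+m-s$ in place of $\xi$.

At the first step, all the radii exceed $1$, so that $\rho\in\Ss$. At each step, the radii obtained are those required by the next one. The total failure probability is at most $2e^{-\xi-2}\sum_{i\geq0}e^{-i}\leq e^{-\xi}$. When no step fails, the final states satisfy
$$h^2(\tau_j,\hat\tau_j)\leq2^{19}H_j4^{-m}\qquad\text{for all $j$.}$$
The procedure uses at most $C_14^m(L+\xi)$ copies for a universal $C_1$, and none if $m=0$. We choose the largest $m$ for which this bound is at most $n$, or $m=0$ if there is none. In both cases $4^{-m}\leq4C_1(L+\xi)/n$, and the theorem follows.\qed

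\subsection{Proof of Theorem~\ref{thm2}}
We can no longer assume that all the outputs are located at the current scale, because some of them are now allowed to fail. The following lemma gives a guarantee for each index, whatever happens to the others.

\subsubsection{Accuracy of a single draw}
Let $\Ss$ be a nonempty set of states, and let $w_j\in\A_j$ be positive definite. We write $\theta_j(\sigma)=\theta^{w_j}(\Phi_j(\sigma))$ and $\Gamma_j(\sigma)=\Gamma^{w_j}(\Phi_j(\sigma))$. We assume that, for some $V,\Lambda>0$,
\begin{equation}\label{VL}
\tr\Gamma_j(\sigma)\leq V\quad\text{and}\quad\|\Gamma_j(\sigma)\|_2\leq\Lambda\qquad\text{for all $\sigma\in\Ss$ and all $j$.}
\end{equation}

\begin{lemma}\label{lemdraw}
There is a universal $C_2$ with the following property. Let $0<r^2\leq\Lambda$, let $a_j\in\R^{\kappa_j}$, and let $b\geq C_2(V+\Lambda L)/r^2$. There exists an $\Ss$-estimator $\hat\sigma$ on $b$ copies such that, for all $j$ and all $\rho\in\Ss$ with $|\theta_j(\rho)-a_j|\leq r$,
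$$\P\big[|\theta_j(\hat\sigma)-\theta_j(\rho)|>r/6\big]\leq1/4.$$
\end{lemma}

\begin{proof}
Take a fine finite net, for the trace norm, of each set $\{\rho\in\Ss:|\theta_j(\rho)-a_j|\leq r\}$. By the minimax theorem and continuity, as in Proposition~\ref{propbias}, it is enough to prove the following. Let $(x,j)$ be a random pair with finitely many values, such that $\rho_x\in\Ss$ and $|\theta_j(\rho_x)-a_j|\leq r$. Let $\mu$ be the law of $x$, and let $y$ be the outcome of the $\mu$-measurement on $\rho_x^{\otimes b}$. Setting $\Delta_x=\theta_j(\rho_x)-a_j$ and $\Delta_y=\theta_j(\rho_y)-a_j$, we must show that
\begin{equation}\label{goal}
\P\big[|\Delta_x-\Delta_y|>r/7\big]\leq1/5.
\end{equation}
In this proof, probabilities include the randomness of $(x,j)$.

Let $J$ be a random variable which is independent of $y$ given $x$. For each value of $J$, let $T_J$ be a test on $\ell$ copies, with values in $\{0,1\}$. Denote by $T_J(x)$ and $T_J(y)$ its results on fresh copies of $\rho_x$ and of $\rho_y$. Apply Lemma~\ref{lemKL} with $\nu$ equal to the law of $x$ given $J$, then Pinsker's and Jensen's inequalities. This gives
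\begin{equation}\label{transfer}
\P[T_J(y)=1]\leq\P[T_J(x)=1]+\sqrt{\ell\,\mathcal I(x;J)/b},
\end{equation}
where $\mathcal I$ is the mutual information. We shall use~\eqref{transfer} twice. The two tests serve only in the analysis and consume no copies. We set
$$\gamma=\frac1{400},\qquad\ell=\left\lceil\frac{\Lambda}{\gamma^4r^2}\right\rceil,\qquad t=\gamma r^2\left\lceil\frac{|\Delta_x|^2}{\gamma r^2}\right\rceil.$$
Thus $2\leq\ell\leq C\Lambda/r^2$ and $t-\gamma r^2<|\Delta_x|^2\leq t\leq r^2$. The entropy of $(j,t)$ is at most $\log(401M)\leq7L$. Below, $(E_e)$ is the basis attached to $w_j$, $F_e=E_e-(a_j)_eI$, and the tests act on $\Phi_j(\sigma)^{\otimes\ell}$ for some $\sigma\in\Ss$. We write $\Delta=\theta_j(\sigma)-a_j$.

\smallskip\noindent\emph{A quadratic test.}
Consider the observable
$$U=\frac1{\ell(\ell-1)}\sum_{i\neq i'}\sum_eF_e^{(i)}F_e^{(i')},$$
where the superscript indicates the copy. Write $F_e=\tilde F_e+\Delta_eI$, so that $\tilde F_e$ is centered. The covariance matrix $\tilde\Gamma=(\tr\Phi_j(\sigma)\tilde F_e\tilde F_{e'})_{e,e'}$ satisfies $0\leq\tilde\Gamma\leq\Gamma_j(\sigma)$, and so $\|\tilde\Gamma\|_2\leq\Lambda$. A product in which some copy carries exactly one centered factor has mean zero. Hence $U$ has mean $|\Delta|^2$ and variance
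$$\frac{4\Delta^{\top}\tilde\Gamma\Delta}{\ell}+\frac{2}{\ell(\ell-1)}\sum_{e,e'}\tilde\Gamma_{ee'}^2\leq\frac{4\Lambda|\Delta|^2}{\ell}+\frac{4\Lambda^2}{\ell^2}\leq4\gamma^4r^2|\Delta|^2+4\gamma^8r^4.$$
Take $J=(j,t)$ and $T_J=\1\{U>t+\gamma r^2\}$. Chebyshev's inequality gives $\P[T_J(x)=1]\leq8\gamma^2$.

Let $\Omega_1$ be the event $\{|\Delta_y|^2\geq t+2\gamma r^2\}$. On $\Omega_1$, the gap $G=|\Delta_y|^2-t-\gamma r^2$ satisfies $G\geq\gamma r^2$ and $|\Delta_y|^2\leq G+2r^2$. Given $(x,j,y)$, the probability that $T_J(y)=0$ is then at most $4\gamma^3+8\gamma^2+4\gamma^6\leq16\gamma^2$. By~\eqref{transfer},
\begin{equation}\label{O1}
\P[\Omega_1]\leq24\gamma^2+\sqrt{7\ell L/b}.
\end{equation}

\smallskip\noindent\emph{A randomized linear test.}
Let $g$ be a standard Gaussian vector of $\R^{\kappa_j}$, independent of $(x,y)$ given $j$. Set
$$s^2=\gamma^4r^2\min(1,\Lambda/V),\qquad u=\Delta_x+sg,\qquad J=(j,t,u).$$
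Comparing the law of $u$ with that of $sg$, we get
$$\mathcal I(x;J)\leq7L+\frac{r^2}{2s^2}\leq C\,(L+V/\Lambda).$$
Let $Y$ be the average of the $\ell$ results obtained by measuring $\sum_eu_eF_e$ on each copy. We condition on $(x,j,y)$, take $\sigma=\rho_x$ or $\sigma=\rho_y$, and average over $g$ and over the measurements. If $|\Delta|^2\leq3r^2$, then
$$\E\big[(Y-\langle\Delta_x,\Delta\rangle)^2\big]\leq s^2|\Delta|^2+\frac{\Lambda r^2+s^2V}{\ell}\leq5\gamma^4r^4.$$
In that case, $|Y-\langle\Delta_x,\Delta\rangle|\geq\gamma r^2$ has probability at most $5\gamma^2$.

Take $T_J=\1\{Y<t-2\gamma r^2\}$. Since $|\Delta_x|^2>t-\gamma r^2$, we have $\P[T_J(x)=1]\leq5\gamma^2$. Let
$$\Omega_2=\Omega_1^c\cap\{\langle\Delta_x,\Delta_y\rangle\leq t-3\gamma r^2\}.$$
On $\Omega_2$ we have $|\Delta_y|^2\leq3r^2$, and the conditional probability that $T_J(y)=0$ is at most $5\gamma^2$. By~\eqref{transfer},
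\begin{equation}\label{O2}
\P[\Omega_2]\leq10\gamma^2+\sqrt{C\ell(L+V/\Lambda)/b}.
\end{equation}

\smallskip
When $C_2$ is large enough, \eqref{O1} and \eqref{O2} give $\P[\Omega_1\cup\Omega_2]\leq1/5$. Outside this event,
$$|\Delta_x-\Delta_y|^2\leq t+(t+2\gamma r^2)-2(t-3\gamma r^2)=8\gamma r^2\leq r^2/49.$$
This proves~\eqref{goal}.
\end{proof}

\subsubsection{Iteration}

\begin{prop}\label{propeach}
Assume that \eqref{VL} holds, and that some $\sigma_0\in\Ss$ satisfies $|\theta_j(\sigma)-\theta_j(\sigma_0)|^2\leq\Lambda$ for all $\sigma\in\Ss$ and all $j$. For all $n\geq1$, there is an estimator $(\hat\sigma_1,\dots,\hat\sigma_M)$ on $n$ copies, with values in $\Ss^M$, such that for all $\rho\in\Ss$ and all $j$,
$$\E\big[|\theta_j(\hat\sigma_j)-\theta_j(\rho)|^2\big]\leq C(V+\Lambda L)/n.$$
\end{prop}

\begin{proof}
Fix an integer $m\geq0$ and set $r_s^2=4^{-s}\Lambda$. We start from $\hat\sigma_j=\sigma_0$. At step $s=0,\dots,m-1$, we apply Lemma~\ref{lemdraw} with $r=r_s$, with $a_j=\theta_j(\hat\sigma_j)$ and with the smallest admissible $b$. We run the resulting estimator on $24(m-s)$ fresh groups of copies.

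For each $j$, we look for an output $\sigma$ with two properties. The point $\theta_j(\sigma)$ must lie within $r_s/3$ of the images under $\theta_j$ of more than half of the outputs, and it must lie within $3r_s/2$ of $a_j$. If such an output exists, it becomes the new $\hat\sigma_j$. Otherwise $\hat\sigma_j$ is left unchanged.

Fix $j$ and suppose that $|\theta_j(\rho)-a_j|\leq r_s$. By Hoeffding's inequality, except with probability $e^{-3(m-s)}\leq8^{-(m-s)}$, more than half of the images lie within $r_s/6$ of $\theta_j(\rho)$. In that case an admissible output exists, and the image of every admissible output lies within $r_s/2=r_{s+1}$ of $\theta_j(\rho)$.

If the first failure for the index $j$ occurs at step $s$, the final error is at most $r_s+\frac32\sum_{s'\geq s}r_{s'}\leq4r_s$. The mean squared error is therefore at most
$$r_m^2+16\sum_{s<m}8^{-(m-s)}r_s^2\leq17r_m^2.$$
The number of copies used is at most $C'(V+\Lambda L)/r_m^2$, and is zero if $m=0$. We take the largest $m$ for which this bound is at most $n$, or $m=0$ if there is none.
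\end{proof}

\subsubsection{End of the proof}
Set $\mathsf K=\max(\kappa,L^4)$. Since $\|\tau_j-\hat\tau_j\|_1\leq2$, we may assume that $n/\mathsf K$ exceeds a large universal constant.

Let $\omega_j$ be the state $\omega$ of $\A_j$. An orthonormal basis for $\omega_j$ is obtained as follows: in each block $u$, take a Hermitian basis $(F_e)$ which is orthonormal for the Hilbert--Schmidt product, and multiply it by $\sqrt{\kappa_j/d_u}$. Within a block, $\sum_eF_e^2=d_uI$ and $\sum_{e,e'}|\tr XF_eF_{e'}|^2=d_u\|X\|_2^2$. Hence, for every state $\tau\in\A_j$ and every Hermitian $X\in\A_j$,
\begin{equation}\label{flat}
\tr\Gamma^{\omega_j}(\tau)=\kappa_j\qquad\text{and}\qquad\|\Gamma^{\omega_j}(X)\|_2=\sqrt{\kappa_j}\,|X|_{\omega_j}.
\end{equation}

We apply Proposition~\ref{proploc} to the set of all states, with $w_j=\omega_j$, $V_j=\kappa_j$, $\xi=\log(n/\mathsf K)$, and the smallest integer $I\geq0$ such that $4^I\geq\mathsf K/L^2$. This uses at most $C\mathsf K(1+\xi)\leq n/2$ copies. It returns a set $\Ss$ which contains $\rho$ except with probability $\mathsf K/n$, and whose diameter for $|\Phi_j(\cdot)|_{\omega_j}$ is at most $2L$, for all $j$.

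Pick $\sigma_0\in\Ss$, and set $c_j=\Phi_j(\sigma_0)$ and $w_j=c_j+\omega_j$. Since $w_j\geq\omega_j$, the basis attached to $w_j$ is obtained from the basis attached to $\omega_j$ by a real matrix $P$ with $\|P\|_\infty\leq1$. Consequently,
$$|X|_{w_j}\leq|X|_{\omega_j}\qquad\text{and}\qquad\Gamma^{w_j}(X)=P\,\Gamma^{\omega_j}(X)P^\top.$$
The matrix $\Gamma^{w_j}(w_j)$ is positive semidefinite and its real part is the identity. It follows that $0\leq\Gamma^{w_j}(c_j)\leq\Gamma^{w_j}(w_j)\leq2I$. Together with~\eqref{flat}, this gives, for all $\sigma\in\Ss$, the bound $\tr\Gamma_j(\sigma)\leq\mathsf K$ and
\begin{align*}
\|\Gamma_j(\sigma)\|_2&\leq\|\Gamma^{w_j}(c_j)\|_2+\|\Gamma^{\omega_j}(\Phi_j(\sigma)-c_j)\|_2\\
&\leq\sqrt{\kappa_j}\,(2+2L)\leq4\mathsf K/L.
\end{align*}
Moreover, $|\theta_j(\sigma)-\theta_j(\sigma_0)|^2\leq4L^2\leq4\mathsf K/L$.

Proposition~\ref{propeach} thus applies to the remaining copies, with $V=\mathsf K$ and $\Lambda=4\mathsf K/L$. We set $\hat\tau_j=\Phi_j(\hat\sigma_j)$. If $\|E\|_\infty\leq1$, then $\tr E^2w_j\leq2$, so that $\|X\|_1^2\leq2|X|_{w_j}^2$ for every Hermitian $X\in\A_j$. Therefore
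$$\E\big[\|\tau_j-\hat\tau_j\|_1^2\big]\leq C\,\frac{\mathsf K}n+4\,\P[\rho\notin\Ss]\leq C'\,\frac{\mathsf K}n,$$
which is the result.\qed

\subsection{Proof of Proposition~\ref{propsel}}
For $l\leq l_n$, recording the dyadic cube of side $2^{-l}$ which contains the $j$-th outcome defines a measurement with $2^{ql}$ outcomes. We apply Theorem~\ref{thm1} to these $M(1+l_n)$ measurements, and identify probability vectors with histograms.

Fix $j$ and drop it from the notation. Let $\bar s_l$ be the histogram of $s$ at level $l$, and let $\tilde s_l$ be its estimator. On the event of the theorem, for all $l\leq l_n$,
$$h(\bar s_l,\tilde s_l)\leq\eta_l,\qquad\text{where }\eta_l^2=C(2^{ql}+L')(L'+\xi)/n.$$
Set $\beta_l=h(s,\bar s_l)$. On a given cube, let $a$ be the mean of $\sqrt s$ and let $a'\geq a$ be the square root of the mean of $s$. Then $a'^2-aa'\leq a'^2-a^2$. Summing over the cubes shows that $\beta_l\leq d_2(\sqrt s,V_l)$. For $l'\geq l$, averaging at level $l'$ maps $s$ to $\bar s_{l'}$ and fixes $\bar s_l$, so that $h(\bar s_l,\bar s_{l'})\leq\beta_l$.

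We select the level by the method of \cite{GL}. Let
$$A(l)=\max_{l\leq l'\leq l_n}\big(h(\tilde s_l,\tilde s_{l'})-2\eta_{l'}\big)_+,$$
let $\hat l$ minimize $A(l)+2\eta_l$, and set $\hat s=\tilde s_{\hat l}$. The bounds above give $A(l)\leq\beta_l$. Hence, for all $l\leq l_n$,
$$h(\hat s,\tilde s_l)\leq A\big(\min(l,\hat l)\big)+2\eta_{\max(l,\hat l)}\leq2\big(A(l)+2\eta_l\big)\leq2\beta_l+4\eta_l,$$
and so $h(s,\hat s)\leq3\beta_l+5\eta_l$. For $l>l_n$ we have $2^{ql}>n$, and the inequality of the proposition is trivial.\qed

\end{document}
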